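\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\nm}[1]{\Vert #1 \Vert}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\pf}[1]{\medskip\noindent{\bf \underline{Proof} (#1) :}\ }

\begin{document}

\title{Global Existence for the Vlasov-Poisson System with an Arbitrary
Background and No Rate of Spatial Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{MSC Classification :} 35Q83, 35A01, 35L60, 82D10.
\end{center}

\begin{abstract}
We study the three-dimensional Vlasov-Poisson system for a plasma whose
density approaches a fixed background $F(v)$ as $|x|\to\infty$. Large
solutions were known to be global when $F$ is radial, compactly supported
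and strictly decreasing on its support, and the data approach it like
$|x|^{-6}$. We allow any nonnegative $F$ with $|F|+|\nabla F|=O(|v|^{-m})$,
$m>5$, and data which approach $F$ at no prescribed rate. A unique global
classical solution exists whenever the initial charge density and the
divergence of the initial current generate Coulomb fields that vanish at
infinity. If either does not, there is no solution even locally in time.
In particular, decay like $|x|^{-p}$ suffices for every $p>1$, and this
range is sharp. The background may also be replaced by a spatially periodic
solution.
\end{abstract}

\begin{center}
INTRODUCTION
\end{center}

Fix a background $F:\R^3\to[0,\infty)$, an initial density
$f_0:\R^3\times\R^3\to[0,\infty)$, and an applied field
$A:[0,\infty)\times\R^3\to\R^3$. The problem is to find $f(t,x,v)\ge0$ with
\begin{equation}\label{one}
\left.\begin{array}{c}
\partial_t f+v\cdot\nabla_x f-(E+A)\cdot\nabla_v f=0,\\[2mm]
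\rho(t,x)=\int (F(v)-f(t,x,v))\,dv,\\[2mm]
E(t,x)=\int\rho(t,y)\frac{x-y}{|x-y|^3}\,dy,\\[2mm]
f(0,x,v)=f_0(x,v).
\end{array}\right\}
\end{equation}
The unknown is the phase space density of negative charges moving through a
uniform positive background. The two charges balance as $|x|\to\infty$, so
for $F\ne0$ the total mass and the total kinetic energy are infinite.

Schaeffer proved local existence for (\ref{one}) in \cite{VPSSA}. In
\cite{SSAVP} he obtained an a priori bound for an energy-Casimir functional,
whose positivity requires $F$ to be a decreasing function of $|v|$. With
this bound, Pankavich \cite{Pan} proved global existence when $F$ is radial,
compactly supported and strictly decreasing on its support, and $F-f_0$ has
compact velocity support and is $O(|x|^{-6})$. That theorem is the closest
earlier result. Continuation criteria and global spherically symmetric
solutions appear in \cite{PanRad} and \cite{Sch12}, and small perturbations
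of the Poisson equilibrium are treated in \cite{IPWW}. We know of no global
result for large data without symmetry which covers a non-monotone
background, such as a two-stream or bump-on-tail distribution.

For $F=0$ and finite mass, global existence is due to Pfaffelmoser \cite{P}
and to Lions and Perthame \cite{LP}; see also \cite{Schaeffer} and
\cite{Glassey}. Periodic problems were solved in \cite{BR} and \cite{RR}.
For $F=0$ and infinite mass, data with power decay in $x$ and Gaussian decay
in $v$ are studied in \cite{CCM} and, with the gravitational sign, in
\cite{CM}. Those two papers admit nonsmooth data, which we do not. Other
infinite mass problems are considered in \cite{CCMP} and \cite{J}.

Here we remove the symmetry, monotonicity and compact support of $F$, and we
replace the decay hypothesis by a condition which is both necessary and
sufficient. There are two main estimates. The first bounds a relative
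energy. It is not conserved, but it obeys a linear Gronwall inequality
around any background, stable or not. The second is a stability estimate in
the supremum norm, which involves no spatial weight. We use the second to
solve the problem for the small tail of the data. The resulting solution
then serves as the background in the first.

Several devices are borrowed. The splitting into a small part and a finite
energy part is modelled on work of Calder\'on \cite{Cal} and of Gallagher
and Planchon \cite{GP} on the Navier-Stokes equations. Moving derivatives
onto the far part of the Coulomb kernel is Serfati's idea \cite{Ser} for
bounded Euler flows. The oscillator equation for the field is familiar from
quasineutral limits \cite{Gre}. The estimate of the field along
characteristics is that of \cite{P} and \cite{Schaeffer}, with the
parameters of \cite{Pan}. As in \cite{Pal}, we apply it to the time integral
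of the force rather than to the velocity support.

\section{Section 1}

Write $\jb{x}=(1+|x|^2)^{1/2}$ and fix $m>5$. For functions of $(x,v)$ put
\[
\nm{g}_m=\sup_{x,v}\jb{v}^m|g(x,v)|,\qquad
\nm{g}_*=\nm{\jb{v}^{1+m/2}g}_{L^2(\R^6)} .
\]
The supremum norm is $\nm{\cdot}_\infty$, and $\nabla f$ means
$\nabla_{x,v}f$. Let $\mathcal{C}_0$ be the space of continuous functions on
$\R^3$ which tend to zero at infinity. Fix a smooth $\chi$ with
$0\le\chi\le1$, $\chi=1$ for $|x|\le1$ and $\chi=0$ for $|x|\ge2$, and set
$\chi_L(x)=\chi(x/L)$.

We say that a bounded continuous function $\sigma$ \emph{has a Coulomb
field} if
\[
\K[\sigma](x):=\lim_{L\to\infty}\int\chi_L(y)\sigma(y)\frac{x-y}{|x-y|^3}\,dy
\]
exists uniformly in $x\in\R^3$. By Lemma \ref{Lcoul} below, this means
exactly that $4\pi\sigma$ is the divergence of a curl-free field in
$\mathcal{C}_0$. The third line of (\ref{one}) is read as
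$E(t)=\K[\rho(t)]$. This is the usual integral whenever
$|\rho|\le C\jb{x}^{-p}$ with $p>1$.

A \emph{solution} on $[0,T]$ consists of a nonnegative
$f\in C^1([0,T]\times\R^6)$ with $\nm{f(t)}_m$ bounded, and a field $E$
which is bounded and continuous on $[0,T]\times\R^3$. It is \emph{regular}
if also $\nm{\nabla f(t)}_m$ is bounded and $\nabla_xE$ is bounded and
continuous. Our conditions on the data are the following.

\begin{enumerate}
\renewcommand{\labelenumi}{(\Roman{enumi})}
\item $F\ge0$ is $C^1$, and $\nm{F}_m+\nm{\nabla F}_m<\infty$.

\item $f_0\ge0$ is $C^1$, $\nm{f_0}_m+\nm{\nabla f_0}_m<\infty$, and
$g_0:=F-f_0$ satisfies
\[
\sup_v\jb{v}^m|g_0(x,v)|\to0\quad\mbox{as }|x|\to\infty .
\]

\item $A$ and $\nabla_xA$ are continuous. For some $q\in(1,\infty)$ and
every $T$,
\[
\sup_{t\le T}\left(\nm{A(t)}_\infty+\nm{\nabla_xA(t)}_\infty
+\nm{A(t)}_{L^q}\right)<\infty .
\]

\item With $\rho_0=\int g_0\,dv$ and $j_0=\int vg_0\,dv$, both $\rho_0$ and
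$\dv j_0$ have Coulomb fields.
\end{enumerate}

\begin{theorem}\label{T1}
Assume (I)--(III). If (IV) holds, then for every $T>0$ problem (\ref{one})
has exactly one solution on $[0,T]$, and it is regular. If (IV) fails, then
(\ref{one}) has no solution on $[0,T]$ for any $T>0$.
\end{theorem}

\begin{corollary}\label{C1}
Assume (I)--(III). Then (\ref{one}) has a unique global solution in each of
the following cases.
\begin{enumerate}
\item[(a)] $|g_0(x,v)|\le w(|x|)\jb{v}^{-m}$, where $w$ is bounded,
nonincreasing and integrable on $(0,\infty)$. For example,
$w(r)=C\jb{r}^{-p}$ with $p>1$.
\item[(b)] $\rho_0$ has a Coulomb field, and $j_0\in L^r(\R^3)$ for some
$r\in(1,\infty)$.
\end{enumerate}
\end{corollary}

Case (b) includes a Maxwellian of constant density whose temperature tends
to a constant arbitrarily slowly, since then $\rho_0=0$ and $j_0=0$.
Appendix B shows that $p=1$ is not allowed in (a), and that neither half of
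(IV) can be dropped. When the data do decay at a power rate, the charge
density keeps that rate.

\begin{theorem}\label{T2}
Assume (I)--(IV). Let $0<p\le6$ and $m>p+3$, and suppose that
\[
|g_0(x,v)|\le C\jb{x}^{-p}\jb{v}^{-m},\qquad
|\nabla_xA(t,x)|^2+|\dv A(t,x)|\le C\jb{x}^{-p}
\]
for $t\in[0,T]$. Then $\jb{x}^p\rho(t,x)$ is bounded on $[0,T]\times\R^3$.
\end{theorem}

The data of \cite{Pan} satisfy all of these hypotheses with $m=10$, $q=2$
and $p=6$. (Boundedness of $\nabla f_0$ is not listed there, but it is used
in Appendix A of that paper.) Thus Theorems \ref{T1} and \ref{T2} contain
Theorem 1 and Corollary 1 of \cite{Pan}. The rate $p=6$ was first found in
\cite{PanRad}. What is new in Theorem \ref{T2} is the range of $p$, $F$ and
$A$.

The proof does not use the homogeneity of $F$. For a constant $n\ge0$,
consider
\begin{equation}\label{two}
\begin{array}{c}
\partial_t f+v\cdot\nabla_x f-(E+A)\cdot\nabla_v f=0,\\[2mm]
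\curl E=0,\qquad \dv E=4\pi\left(n-\int f\,dv\right),
\end{array}
\end{equation}
with the second line taken in the sense of distributions. Solutions and
regular solutions are defined as before.

\begin{theorem}\label{T3}
Let $(\bar f,\bar E)$ be a regular solution of (\ref{two}) on $[0,T]$ with
no applied field. Assume (II), with $g_0:=\bar f(0)-f_0$, and (III). If (IV)
holds, then (\ref{two}) has exactly one solution on $[0,T]$ with $f(0)=f_0$
and $E(t)-\bar E(t)\in\mathcal{C}_0$ for all $t$, and it is regular. If (IV)
fails, there is no such solution on any $[0,T']$ with $0<T'\le T$.
\end{theorem}

Theorem \ref{T1} is the case $\bar f=F$, $\bar E=0$, $n=\int F\,dv$. Other
backgrounds are supplied by \cite{BR}, where it is shown that nonnegative
$C^1$ data which are periodic in $x$, compactly supported in $v$, and of
mean density $n$ launch global periodic classical solutions.

\medskip
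For a force $K(t,x)$, write
\[
D_K=\partial_t+v\cdot\nabla_x-K\cdot\nabla_v .
\]
The central step is the following lemma on localized perturbations of
arbitrary size.

\begin{lemma}\label{Lmain}
Let $\bar K$ and $\nabla_x\bar K$ be bounded and continuous on
$[0,T]\times\R^3$, and let $\bar f\ge0$ be a $C^1$ solution of
$D_{\bar K}\bar f=0$. Let $f_0\ge0$ be $C^1$, and suppose that $\bar f(0)$,
$f_0$ and their gradients have finite $\nm{\cdot}_m$ norm. Let $A$ satisfy
(III). Assume that $\bar f(0)-f_0$ and $A$ vanish for $x$ outside a fixed
ball. Then there are $f\in C^1([0,T]\times\R^6)$ and
$e\in C([0,T];L^2\cap\mathcal{C}_0)$, with $\nabla_xe$ bounded and
continuous, such that
\[
D_{\bar K+A+e}f=0,\quad f(0)=f_0,\quad \curl e=0,\quad
\dv e=4\pi\int(\bar f-f)\,dv .
\]
\end{lemma}

To pass from localized data to general data we use the next two lemmas.

\begin{lemma}\label{Lcoul}
A bounded continuous $\sigma$ has a Coulomb field if and only if there is
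$U\in\mathcal{C}_0$ with $\curl U=0$ and $\dv U=4\pi\sigma$. In that case
$U=\K[\sigma]$.
\end{lemma}

\begin{lemma}\label{Lstab}
For $i=1,2$, let $(f^i,E^i)$ solve (\ref{two}) on $[0,T]$ with the same $n$
and with applied fields $A^i$ satisfying (III). Suppose that $(f^1,E^1)$ is
regular and $\nm{\nabla f^2(0)}_m<\infty$. Put $g=f^1-f^2$, $e=E^2-E^1$ and
$j=\int vg\,dv$. Assume that $e(t)\in\mathcal{C}_0$ for every $t$, and that
$\sup_v\jb{v}^m|g(0,x,v)|\to0$ as $|x|\to\infty$. Then $\dv j(0)$ has a
Coulomb field, and for $t\le T$,
\begin{align*}
\nm{g(t)}_m+\nm{e(t)}_\infty\le C\Big(&\nm{g(0)}_m+\nm{e(0)}_\infty
+\nm{\K[\dv j(0)]}_\infty\\
&+\int_0^T\big(\nm{A^2-A^1}_\infty+\nm{A^2-A^1}_{L^q}\big)\,ds\Big).
\end{align*}
Here $C$ depends only on $m$, $q$, $n$, and upper bounds for $T$,
$\nm{f^i(0)}_m$, $\nm{\nabla f^1(t)}_m$, $\nm{E^i(t)}_\infty$,
$\nm{A^i(t)}_\infty$ and $\nm{A^1(t)}_{L^q}$.
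\end{lemma}

Theorem \ref{T2} also needs a variant of Lemma 3 of \cite{Pan}.

\begin{lemma}\label{Ldec}
Let $0<p\le6$, $\varepsilon>0$, $N\ge1$ and
$\omega(x)=\jb{x}^{-p}+\varepsilon$. If $\curl E=0$, $\dv E=4\pi\rho$ and
$|\rho|\le N\omega$, then $|\nabla E|^2\le CN\omega$. The constant depends
only on $p$, on bounds for $\nm{E}_\infty$, $\nm{\rho}_\infty$ and
$\nm{\nabla\rho}_\infty$, and, if $p=6$, on a bound for $\nm{\rho}_{L^1}$.
\end{lemma}

Section 2 proves Lemma \ref{Lmain} and deduces Theorem \ref{T3}. Section 3
proves Lemmas \ref{Lcoul}--\ref{Ldec}, Theorem \ref{T2} and Corollary
\ref{C1}. Unless stated otherwise, constants $C$ may depend on $T$, the data
and the background, but not on $t$, $x$ or $v$. Repeated indices are summed.

\section{Section 2}

\subsection{Characteristics}

Let $K$ be bounded and continuous, and let $f$ be a $C^1$ solution of
$D_Kf=0$. The characteristics $X(s)=X(s,t,x,v)$ and $V(s)=V(s,t,x,v)$ solve
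\[
\dot X=V,\qquad \dot V=-K(s,X),\qquad (X(t),V(t))=(x,v).
\]
Define
\[
J(t)=\sup\int_0^t|K(s,X(s))|\,ds ,
\]
where the supremum is over all characteristics. For $s,s'\le t$ we have
$\jb{V(s)}\le\jb{V(s')}+J(t)\le(1+J(t))\jb{V(s')}$. Since $f$ is constant
along characteristics,
\begin{equation}\label{fm}
\nm{f(t)}_m\le(1+J(t))^m\nm{f(0)}_m .
\end{equation}
Suppose that $D_{\tilde K}\tilde f=0$, and put $g=\tilde f-f$ and
$b=K-\tilde K$. Then $D_Kg=-b\cdot\nabla_v\tilde f$, so
\begin{equation}\label{duh}
g(t,x,v)=g(0,X(0),V(0))-\int_0^t(b\cdot\nabla_v\tilde f)(s,X(s),V(s))\,ds ,
\end{equation}
and hence
\begin{equation}\label{gm}
\nm{g(t)}_m\le(1+J(t))^m\Big(\nm{g(0)}_m
+\int_0^t\nm{b}_\infty\nm{\nabla\tilde f}_m\,ds\Big).
\end{equation}
Up to this point characteristics need not be unique, and any choice of them
will do.

If $\nabla_xK$ is also bounded and continuous, the flow is $C^1$ and
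preserves Lebesgue measure. Differentiating it gives
\begin{equation}\label{df}
\nm{\nabla f(t)}_m\le C(1+J(t))^m\nm{\nabla f(0)}_m
\exp\Big(C\int_0^t(1+\nm{\nabla_xK}_\infty)\,ds\Big).
\end{equation}
Because $\int\jb{v}^{2-m}dv<\infty$, formula (\ref{duh}) also gives
\begin{equation}\label{gstar}
\nm{g(t)}_*\le C(1+J(t))^m\Big(\nm{g(0)}_*
+\int_0^t\nm{b}_{L^2}\nm{\nabla\tilde f}_m\,ds\Big).
\end{equation}
Finally, by the Cauchy-Schwarz inequality,
\begin{equation}\label{jstar}
\Big\Vert\int\jb{v}|g|\,dv\Big\Vert_{L^2}\le C\nm{g}_* .
\end{equation}

\subsection{Bounds on the Field}

Fix a smooth radial $\varphi\ge0$, supported in the unit ball, with
$\int\varphi=1$. Put
\[
H=\K[\varphi],\qquad \Gamma(z)=\frac{z}{|z|^3}-H(z).
\]
By Newton's theorem, $H(z)=z|z|^{-3}\int_{|y|<|z|}\varphi\,dy$. Thus $\Gamma$
is supported in the unit ball, and
\[
|\Gamma(z)|\le|z|^{-2},\qquad |\nabla H(z)|\le C\jb{z}^{-3},\qquad
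|\nabla^2H(z)|\le C\jb{z}^{-4}.
\]
Both $H$ and $\Gamma$ are curl-free, and
$\dv\Gamma=4\pi(\delta-\varphi)$.

Let $e$ be any curl-free field with $\dv e=4\pi\rho$. Then
$\Gamma_i*\partial_ke_k=\Gamma_k*\partial_ie_k=(\dv\Gamma)*e_i$, and so
\begin{equation}\label{split}
e=\varphi*e+\Gamma*\rho .
\end{equation}
In particular,
\begin{equation}\label{einf}
\nm{e}_\infty\le C(\nm{e}_{L^2}+\nm{\rho}_\infty).
\end{equation}

\subsection{Bounds on Derivatives}

For $d>0$, let $\varphi_d=d^{-3}\varphi(\cdot/d)$, $H_d=d^{-2}H(\cdot/d)$ and
$\Gamma_d=d^{-2}\Gamma(\cdot/d)$. For $0<d\le D$, rescaling (\ref{split})
gives
\[
e=\varphi_D*e+\Gamma_d*\rho+(H_d-H_D)*\rho .
\]
The last kernel is supported in $|z|\le D$, and its gradient is at most
$C(d+|z|)^{-3}$. Therefore
\begin{equation}\label{de}
|\nabla e(x)|\le C\Big(\frac{\nm{e}_\infty}{D}+d\nm{\nabla\rho}_\infty
+\int_{|x-y|<D}\frac{|\rho(y)|}{(d+|x-y|)^3}\,dy\Big).
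\end{equation}
The choice $D=1$, $d=(2+\nm{\nabla\rho}_\infty)^{-1}$ yields
\begin{equation}\label{log}
\nm{\nabla e}_\infty\le C\big(1+\nm{e}_\infty
+\nm{\rho}_\infty\ln(2+\nm{\nabla\rho}_\infty)\big).
\end{equation}
Since $\nm{\Gamma(\cdot+z)-\Gamma}_{L^1}\le C|z|^{1/2}$, (\ref{split}) also
gives the H\"older bound
\begin{equation}\label{hol}
\nm{\nabla e}_{C^{1/2}}\le C(\nm{e}_\infty+\nm{\nabla\rho}_\infty).
\end{equation}

Now consider a regular solution of (\ref{two}). Inserting (\ref{fm}) and
(\ref{df}) into (\ref{log}), we get
$\nm{\nabla E(t)}_\infty\le C+C\int_0^t\nm{\nabla E}_\infty\,ds$. By
Gronwall's inequality, (\ref{df}) and (\ref{hol}),
\begin{equation}\label{reg}
\nm{\nabla f(t)}_m+\nm{\nabla E(t)}_{C^{1/2}}\le C .
\end{equation}
This constant depends only on $m$, $n$, $T$ and bounds for $\nm{f(0)}_m$,
$\nm{\nabla f(0)}_m$, $\nm{E}_\infty$, $\nm{A}_\infty$ and
$\nm{\nabla_xA}_\infty$.

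\subsection{Energy Bound}

We begin the proof of Lemma \ref{Lmain}. Set
\[
g=\bar f-f,\quad \rho=\int g\,dv,\quad j=\int vg\,dv,\quad b=e+A,\quad
K=\bar K+b,
\]
and let $\mathbb{P}$ be the orthogonal projection of $L^2(\R^3;\R^3)$ onto
the curl-free fields. By a \emph{local solution} we mean a pair $(f,e)$ which
has the properties in the lemma on some $[0,T']\subset[0,T]$ and satisfies
\begin{equation}\label{amp}
e(t)=e(0)-4\pi\int_0^t\mathbb{P}j(s)\,ds .
\end{equation}
Initially $\nm{g(0)}_*<\infty$ and $e(0)=\K[\rho(0)]\in L^2$. Appendix A
shows that a local solution can be started, and then prolonged, by a time
step which depends only on upper bounds for $\nm{f}_m$, $\nm{g}_*$ and
$\nm{e}_{L^2}$. By (\ref{fm}) and (\ref{gstar}), it is enough to bound
$\nm{e(t)}_{L^2}$ and $J(t)$ independently of $T'$.

Using (\ref{fm}) and (\ref{df}) for $\bar f$, choose $C^{(0)}>0$ so that
$\mu(v):=C^{(0)}\jb{v}^{-m}$ satisfies
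\[
\bar f\le\mu,\qquad |\nabla_v\bar f|\le\mu,\qquad f_0\le\mu .
\]
Define
\[
u=\frac{f-\bar f}{\mu}\ge-1,\quad \theta=\min\{|u|,1\},\quad
\Phi(u)=\sqrt{1+u^2}-1,\quad S=\mu\Phi(u).
\]
For $u\ge-1$ one checks directly that
\begin{equation}\label{phi}
|\Phi'|\le\theta,\quad |\Phi-u\Phi'|\le\theta^2,\quad |\Phi-u|\le2\theta,\quad
\tfrac13\theta^2\le\Phi\le\tfrac12u^2 ,
\end{equation}
and that $\Phi(u)\ge u/3$ for $u\ge1$. Our relative energy is
\[
\mathcal{E}(t)=\frac12\iint\jb{v}^2S\,dv\,dx+\frac1{8\pi}\nm{e(t)}_{L^2}^2 .
\]
It is at most $C(\nm{g}_*^2+\nm{e}_{L^2}^2)$, and so it is bounded on
$[0,T']$.

Since $D_K(f-\bar f)=b\cdot\nabla_v\bar f$ and $D_K\mu=-K\cdot\nabla\mu$,
\[
D_KS=\Phi'(u)\,b\cdot\nabla_v\bar f-(\Phi(u)-u\Phi'(u))\,K\cdot\nabla\mu .
\]
Using (\ref{phi}), $|\nabla\mu|\le m\mu$ and $|K|\le|b|+C$, we find
$|D_KS|\le C(\mu\theta|b|+S)$. Next, because $\mu u=-g$,
\begin{align*}
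D_K\big(\tfrac12\jb{v}^2S\big)&=-K\cdot v\,S+\tfrac12\jb{v}^2D_KS\\
&=e\cdot v\,g-e\cdot v\,\mu(\Phi(u)-u)-(\bar K+A)\cdot v\,S
+\tfrac12\jb{v}^2D_KS .
\end{align*}
Hence
\begin{equation}\label{pt}
\Big|D_K\big(\tfrac12\jb{v}^2S\big)-e\cdot v\,g\Big|
\le C\jb{v}^2\big(\mu\theta(|e|+|A|)+S\big).
\end{equation}
As $m>5$, we have $\int\jb{v}^2\mu\,dv<\infty$. The Cauchy-Schwarz inequality
and $\mu\theta^2\le3S$ then give
\[
\iint\jb{v}^2\mu\theta(|e|+|A|)\,dv\,dx
\le C(\nm{e}_{L^2}+\nm{A}_{L^2})\,\mathcal{E}^{1/2}\le C(1+\mathcal{E}).
\]
By (\ref{jstar}), $e\cdot v\,g$ is integrable as well. We may therefore
integrate (\ref{pt}) along the characteristics and then over phase space.
The term $e\cdot v\,g$ contributes $\int_0^t\int e\cdot j\,dx\,ds$. This is
cancelled by the field energy, since (\ref{amp}) and $\mathbb{P}e=e$ give
\[
\frac1{8\pi}\frac{d}{dt}\nm{e}_{L^2}^2=-\int e\cdot j\,dx .
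\]
Thus $\mathcal{E}(t)\le\mathcal{E}(0)+C\int_0^t(1+\mathcal{E})\,ds$, and
$\mathcal{E}(t)\le C$ independently of $T'$.

Where $f>2\mu$ we have $u>1$ and $f-\bar f\ge f/2$, so that $S\ge f/6$. We
conclude that
\begin{equation}\label{energy}
\nm{e(t)}_{L^2}^2+\iint_{\{f>2\mu\}}\jb{v}^2f\,dv\,dx\le C .
\end{equation}

\subsection{The Good, the Bad, and the Ugly for the Excess Density}

It remains to bound $J$. Fix $t\le T'$ and put $Q=1+2J(t)$. Define the excess
density
\[
h=f\,\mathbf{1}_{\{f>2^m\mu\}} .
\]
Suppose that $h(s,x,v)>0$ for some $s\le t$. Along the characteristic through
this point, $\mu(V(0))\ge f(s,x,v)>2^m\mu(v)$. Hence
$\jb{v}>2\jb{V(0)}\ge2(\jb{v}-J(t))$, which forces $|v|<Q$. So $h$ has
bounded velocity support, even though $f$ need not.

We have $|g|\le h+2^m\mu$. By (\ref{split}) and (\ref{energy}),
\begin{equation}\label{Kh}
|K(s,x)|\le C+C\iint\frac{h(s,y,w)}{|x-y|^2}\,dw\,dy .
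\end{equation}
Since $h\le C^{(0)}$, splitting the velocity integral in the usual way gives
$\int h\,dw\le C(\int|w|^2h\,dw)^{3/5}$. By (\ref{energy}), $\int h\,dw$ is
bounded in $L^{5/3}$. If $\Omega\subset\R^3$ is a union of two balls of
radius $2P$, then H\"older's inequality gives
\begin{equation}\label{43}
\int\!\!\int_\Omega\frac{h(s,y,w)}{|x-y|^2}\,dw\,dy
\le C\inf_{r>0}\big(P^3r+r^{-4/5}\big)\le CP^{4/3}.
\end{equation}
Taking $P=Q$ shows that $|K(s,x)|\le C^{(1)}Q^{4/3}$ for $s\le t$, where we
may assume $C^{(1)}\ge1$. From now on let
\[
P=Q^{13/20},\qquad R=Q^{-32/15},\qquad
\Delta=\frac{P}{4C^{(1)}Q^{4/3}}\le1 .
\]

Let $I=[t_1,t_2]\subset[0,t]$ have length at most $\Delta$. During $I$, the
velocity of every characteristic changes by at most $P/4$. Fix a
characteristic $(\hat X,\hat V)$. Label all characteristics by their value
$(x,v)$ at time $t_1$, and put $Z(s)=X(s)-\hat X(s)$. Since the flow
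preserves measure, (\ref{Kh}) gives
\[
\int_I|K(s,\hat X(s))|\,ds\le C\Delta
+C\int_I\iint\frac{h(s,X(s),V(s))}{|Z(s)|^2}\,dv\,dx\,ds .
\]
Write the last integral as $I_G+I_B+I_U$, according to the sets
\begin{align*}
G&=\{(s,x,v):|v|<P\ \mbox{or}\ |v-\hat V(t_1)|<P\},\\
B&=\{(s,x,v)\notin G:|Z(s)|\le R\},\\
U&=\{(s,x,v)\notin G:|Z(s)|>R\}.
\end{align*}

On $G$, the velocity $V(s)$ lies within $2P$ of $0$ or of $\hat V(t_1)$.
Changing variables back and using (\ref{43}), we obtain
$I_G\le C\Delta P^{4/3}$. On $B$ we use $\int h\,dw\le CQ^3$, and obtain
$I_B\le C\Delta Q^3R$.

Now let $|v|\ge P$ and $|v-\hat V(t_1)|\ge P$. Let $\nu$ be the unit vector
in the direction of $v-\hat V(t_1)$. Then $\nu\cdot\dot Z\ge P/2$ on $I$, so
\[
\int_I\frac{\mathbf{1}_{\{|Z|>R\}}}{|Z|^2}\,ds
\le\int_I\frac{ds}{\max\{R,|\nu\cdot Z|\}^2}
\le\frac2P\int_{\R}\frac{dr}{\max\{R,|r|\}^2}=\frac8{PR}.
\]
The function $h$ is not constant along characteristics. However,
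$\jb{V(s)}\le\frac54\jb{v}$ on $I$. So if $h(s,X(s),V(s))>0$ for some
$s\in I$, then
\[
f(t_1,x,v)>2^m\mu(V(s))\ge(8/5)^m\mu(v)>2\mu(v).
\]
By (\ref{energy}) at time $t_1$,
\[
I_U\le\frac8{PR}\iint_{\{|v|\ge P,\ f>2\mu\}}f(t_1,x,v)\,dv\,dx
\le\frac C{RP^3}=C\Delta\,\frac{Q^{4/3}}{RP^4}.
\]

Each of $P^{4/3}$, $Q^3R$ and $Q^{4/3}R^{-1}P^{-4}$ equals $Q^{13/15}$.
Therefore
\[
\int_I|K(s,\hat X(s))|\,ds\le C\Delta Q^{13/15}.
\]
The interval $[0,t]$ is covered by at most $1+t/\Delta$ such intervals.
Summing, and taking the supremum over $(\hat X,\hat V)$, we find
$Q\le1+C(T+1)Q^{13/15}$. Since $Q$ is finite, $Q\le C$. This proves Lemma
\ref{Lmain}.

\subsection{Removing the Cutoff}

We now prove Theorem \ref{T3}.

Suppose first that a solution exists on some $[0,T']$. Then $\rho_0$ has a
Coulomb field by Lemma \ref{Lcoul}, applied to $E(0)-\bar E(0)$. Lemma
\ref{Lstab}, with $f^1=\bar f$ and $f^2=f$, shows that $\dv j_0$ has one too.
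So (IV) is necessary.

Conversely, assume (IV). For a function $\zeta\in C_c^\infty(\R^3)$ put
\[
\delta(\zeta)=\nm{\zeta g_0}_m+\nm{\K[\zeta\rho_0]}_\infty
+\nm{\K[\dv(\zeta j_0)]}_\infty
+\int_0^T\big(\nm{\zeta A}_\infty+\nm{\zeta A}_{L^q}\big)\,ds .
\]
We claim that
\begin{equation}\label{tail}
\delta_L:=\sup_{M\ge L}\delta(\chi_M-\chi_L)\to0\qquad\mbox{as }L\to\infty .
\end{equation}
The first term tends to zero by (II), and the second by (IV). For the third,
write $\dv(\zeta j_0)=\zeta\dv j_0+\nabla\zeta\cdot j_0$, and use (IV)
together with
\begin{equation}\label{ann}
\nm{\K[\nabla\chi_L\cdot j_0]}_\infty\le C\sup_{|y|\ge L}|j_0(y)|\to0 .
\end{equation}
For the last term, $A(s)$ is Lipschitz and lies in $L^q$, so
$A(s)\in\mathcal{C}_0$ and dominated convergence applies.

Let $L\ge1$ and $M\ge2L$, so that $\zeta=\chi_M-\chi_L$ takes values in
$[0,1]$. The datum $\bar f(0)-\zeta g_0=(1-\zeta)\bar f(0)+\zeta f_0$ is
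nonnegative. Apply Lemma \ref{Lmain} to it, with $\bar K=\bar E$ and applied
field $\zeta A$. By (\ref{fm}) and (\ref{df}), the result is a regular
solution $(f^M,E^M)$ of (\ref{two}) on $[0,T]$. Moreover
$E^M-\bar E\in C([0,T];\mathcal{C}_0)$ and
$E^M(0)-\bar E(0)=\K[\zeta\rho_0]$.

On any interval $[0,t]$ on which $\nm{E^M-\bar E}_\infty\le1$, Lemma
\ref{Lstab} gives
\[
\nm{E^M-\bar E}_\infty\le C^{(2)}\delta_L ,
\]
with $C^{(2)}\ge1$ independent of $L$, $M$ and $t$. Fix $L$ so that
$C^{(2)}\delta_L\le\frac12$. By continuity in time,
$\nm{E^M-\bar E}_\infty\le\frac12$ on all of $[0,T]$, for every $M\ge2L$.
Consequently (\ref{reg}) holds for $(f^M,E^M)$ uniformly in $M$. A second
application of Lemma \ref{Lstab} now gives
\[
\nm{f^M(t)-f^{M'}(t)}_m+\nm{E^M(t)-E^{M'}(t)}_\infty\le C\delta_M
\qquad(M'\ge M\ge2L).
\]
So $(f^M,E^M)$ converges uniformly to a limit $(f^\flat,E^\flat)$. By the
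H\"older bound in (\ref{reg}), $\nabla_xE^M$ converges uniformly too. The
characteristics converge to those of $K^\flat=E^\flat+(1-\chi_L)A$. Hence
$(f^\flat,E^\flat)$ is a regular solution of (\ref{two}) with applied field
$(1-\chi_L)A$, and
\[
f^\flat(0)=\bar f(0)-(1-\chi_L)g_0,\qquad
E^\flat(t)-\bar E(t)\in\mathcal{C}_0 .
\]

The remaining difference $f^\flat(0)-f_0=\chi_Lg_0$ has compact support in
$x$. Apply Lemma \ref{Lmain} once more, with background $f^\flat$, force
$\bar K=K^\flat$, datum $f_0$ and applied field $\chi_LA$. If $(f,e)$ is the
resulting pair, then $(f,E^\flat+e)$ is the required regular solution.

Any other solution has the same initial field, by Lemma \ref{Lcoul}. It
therefore coincides with this one, by Lemma \ref{Lstab}. This proves Theorem
\ref{T3}, and with it Theorem \ref{T1}.

\section{Section 3}

We now supply the proofs that were postponed.

\pf{Lemma \ref{Lcoul}}
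Each $\K[\chi_L\sigma]$ is a curl-free field in $\mathcal{C}_0$ with
divergence $4\pi\chi_L\sigma$. A uniform limit of these fields has the stated
properties.

Conversely, given $U$, write $U=\nabla\psi$ with $\psi(0)=0$. Then
\[
\varepsilon_L:=\sup_{|x|\ge L}\big(|U(x)|+|\psi(x)|/|x|\big)\to0 .
\]
The function $r_L=2\nabla\chi_L\cdot U+\psi\Delta\chi_L$ is supported in
$|x|\le2L$ and is bounded by $C\varepsilon_L/L$. Hence
$\nm{\K[r_L]}_\infty\le C\varepsilon_L$. Since $\chi_L\psi$ has compact
support and $\Delta(\chi_L\psi)=4\pi\chi_L\sigma+r_L$,
\[
\K[\chi_L\sigma]=\nabla(\chi_L\psi)-\frac1{4\pi}\K[r_L].
\]
Finally, $\nabla(\chi_L\psi)-U=(\chi_L-1)U+\psi\nabla\chi_L$ is bounded by
$C\varepsilon_L$. So $\K[\chi_L\sigma]\to U$ uniformly.

\pf{Lemma \ref{Lstab}}
Put $\rho=\int g\,dv$ and $n^i=\int f^i\,dv$, so that $\dv e=4\pi\rho$. Let
\[
\mathcal{M}(E)=\frac1{4\pi}\Big(E\otimes E-\frac12|E|^2\,\mathrm{Id}\Big).
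\]
For a continuous curl-free field with continuous divergence, mollification
shows that $4\pi\dv\mathcal{M}(E)=E\dv E$. Thus
$n^iE^i=nE^i-\dv\mathcal{M}(E^i)$. Since $m>5$, the first two moments of the
Vlasov equation hold in the sense of distributions:
\[
\partial_tn^i+\dv\int vf^i\,dv=0,\qquad
\partial_t\int vf^i\,dv+\dv\int v\otimes vf^i\,dv=-n^i(E^i+A^i).
\]
Subtracting, we get $\partial_t\rho+\dv j=0$ and
$\partial_tj=-\dv\Sigma+ne+a$, where
\[
\Sigma=\int v\otimes v\,g\,dv+\mathcal{M}(E^2)-\mathcal{M}(E^1),\qquad
a=(A^2-A^1)n^2-A^1\rho .
\]
All of these functions are bounded and continuous. Integrating twice in time,
\begin{equation}\label{osc}
\rho(t)=\rho(0)-t\dv j(0)
+\int_0^t(t-s)\big(\partial_k\partial_l\Sigma_{kl}-4\pi n\rho-\dv a\big)\,ds .
\end{equation}
We also have
\begin{equation}\label{Sa}
\nm{\Sigma}_\infty\le C(\nm{g}_m+\nm{e}_\infty),\qquad
\nm{a}_{L^q}\le C(\nm{A^2-A^1}_{L^q}+\nm{g}_m).
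\end{equation}

Use (\ref{duh}) with $f=f^2$, $\tilde f=f^1$ and $b=e+A^2-A^1$. Here $b$ is
bounded, and $b(s)\in\mathcal{C}_0$ for each $s$. For fixed $t$ and $v$, the
displacement $X(s)-x$ is bounded independently of $x$. By dominated
convergence, $g(t,x,v)\to0$ as $|x|\to\infty$. A second use of dominated
convergence gives $\Sigma(t)\in\mathcal{C}_0$.

Define
\[
W(t)=\varphi*(e(t)-e(0))-\int_0^t(t-s)\big(\partial_k\partial_lH*\Sigma_{kl}
-4\pi n\,\varphi*e-\partial_kH*a_k\big)\,ds .
\]
We have $\nabla^2H\in L^1$ and $\nabla H\in L^{q/(q-1)}$. So each convolution
is a curl-free field in $\mathcal{C}_0$, bounded uniformly in $s$. Hence
$W(t)$ is a curl-free field in $\mathcal{C}_0$. Since $\dv H=4\pi\varphi$,
(\ref{osc}) gives
\[
\dv W(t)=-4\pi t\,\varphi*\dv j(0).
\]

Next, $j(0)\in\mathcal{C}_0$, and $\dv j(0)$ is bounded and continuous. If
$\tilde\Gamma\in C_c^\infty$, then
$\tilde\Gamma*\dv j(0)=\partial_k\tilde\Gamma*j_k(0)\in\mathcal{C}_0$.
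Approximating $\Gamma$ in $L^1$ by such functions, we see that
\begin{equation}\label{Gj}
\Gamma*\dv j(0)\in\mathcal{C}_0 .
\end{equation}
Thus $U=-W(T)/T+\Gamma*\dv j(0)$ is a curl-free field in $\mathcal{C}_0$ with
divergence $4\pi\dv j(0)$. By Lemma \ref{Lcoul}, $\dv j(0)$ has the Coulomb
field $U$. By the same lemma, $W(t)=-t\,\varphi*U$ for every $t$.

The definition of $W$ and (\ref{split}) now give
\[
\nm{e(t)}_\infty\le\nm{e(0)}_\infty+T\nm{U}_\infty+C\nm{g(t)}_m
+C\int_0^t\big(\nm{\Sigma}_\infty+\nm{e}_\infty+\nm{a}_{L^q}\big)\,ds .
\]
By (\ref{gm}),
\[
\nm{g(t)}_m\le C\nm{g(0)}_m
+C\int_0^t\big(\nm{e}_\infty+\nm{A^2-A^1}_\infty\big)\,ds .
\]
Combining these two estimates with (\ref{Sa}) and applying Gronwall's
inequality proves the lemma.

\pf{Lemma \ref{Ldec}}
Fix $x$ and let $\eta=(N\omega(x))^{1/2}$. If $\eta\ge\frac12$, the claim
follows from (\ref{log}). Otherwise use (\ref{de}) with $d=\eta$ and
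$D=1/\eta$. The first two terms are at most $C\eta$.

In the integral, the points with $\jb{y}\ge\jb{x}/2$ satisfy
$|\rho(y)|\le C\eta^2$. They contribute at most
$C\eta^2\ln(1/\eta)\le C\eta$. The other points satisfy $|x-y|\ge\jb{x}/2$,
and contribute at most
\[
C\jb{x}^{-3}\int_{|y|<\jb{x}}|\rho(y)|\,dy .
\]
If $p<6$, we use $|\rho|\le CN^{1/2}(\jb{y}^{-p/2}+\varepsilon^{1/2})$ and
find that this is at most
$CN^{1/2}(\jb{x}^{-p/2}+\varepsilon^{1/2})\le C\eta$. If $p=6$, it is at most
$C\nm{\rho}_{L^1}\jb{x}^{-3}\le C\eta$.

\pf{Theorem \ref{T2}}
The solution is regular, so $K=E+A$ and $\nabla_xK$ are bounded. For fixed
$(t,x)$, the map $v\mapsto V(0,t,x,v)$ is $C^1$, has bounded derivative, and
differs from the identity by a bounded function. It is therefore proper and
of degree one, and
\[
\int F(V(0))\det\partial_vV(0)\,dv=\int F(v)\,dv .
\]
This formula is standard for compactly supported $F$, and it extends to our
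$F$ by dominated convergence. Since $f(t,x,v)=F(V(0))-g_0(X(0),V(0))$, it
follows that
\begin{equation}\label{jac}
\rho(t,x)=\int F(V(0))\big(\det\partial_vV(0)-1\big)\,dv
+\int g_0(X(0),V(0))\,dv .
\end{equation}

Let $\kappa=\int_0^t|\nabla_xK(s,X(s))|\,ds\le C$. The variational equations
are
\[
\partial_vV(s)=\mathrm{Id}+\int_s^t\nabla_xK(\tau,X(\tau))\,
\partial_vX(\tau)\,d\tau,\qquad
\partial_vX(s)=-\int_s^t\partial_vV(\tau)\,d\tau .
\]
They give $\partial_vV(s)=\mathrm{Id}+O(\kappa)$, then
$\partial_vX(s)=(s-t)\mathrm{Id}+O(\kappa)$, and finally
\[
\det\partial_vV(0)=1-\int_0^t(t-s)\dv K(s,X(s))\,ds+O(\kappa^2).
\]
As $\dv K=4\pi\rho+\dv A$, we conclude that
\[
|\det\partial_vV(0)-1|\le C\int_0^t
\big(|\rho|+|\nabla E|^2+|\dv A|+|\nabla_xA|^2\big)(s,X(s))\,ds .
\]

First let $p<6$. With $\omega$ as in Lemma \ref{Ldec}, put
$N(t)=1+\nm{\rho(t)/\omega}_\infty$. This is bounded on $[0,T]$ because
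$\varepsilon>0$. By Lemma \ref{Ldec}, the last integrand is at most
$CN(s)\omega(X(s))$. Since $|X(s)-x|\le C\jb{v}$, we have
$\omega(X(s))\le C\jb{v}^p\omega(x)$. Also $\jb{V(0)}^{-m}\le C\jb{v}^{-m}$,
and $\jb{v}^{p-m}$ is integrable. So (\ref{jac}) yields
\[
N(t)\le C+C\int_0^tN(s)\,ds ,
\]
with $C$ independent of $\varepsilon$. Apply Gronwall's inequality and let
$\varepsilon\to0$.

If $p=6$, the case $p=4$ shows that $\nm{\rho(t)}_{L^1}$ is bounded. Lemma
\ref{Ldec} is then available with $p=6$, and the same argument applies.

\pf{Corollary \ref{C1}}
In case (b), consider $U=\partial_kH*j_{0,k}+\Gamma*\dv j_0$. It is curl-free
and has divergence $4\pi\dv j_0$. The first term lies in $\mathcal{C}_0$
because $\nabla H\in L^{r/(r-1)}$, and the second does by the proof of
(\ref{Gj}). So (IV) follows from Lemma \ref{Lcoul}.

In case (a), $w(r)\le C/r$, and so $j_0\in L^4$. By the Hardy-Littlewood
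rearrangement inequality,
\[
\sup_x\int_{|y|>L}\frac{|\rho_0(y)|}{|x-y|^2}\,dy
\le C\int\frac{\min\{w(L),w(|y|)\}}{|y|^2}\,dy
=C\Big(Lw(L)+\int_L^\infty w\,dr\Big),
\]
which tends to zero. Thus $\rho_0$ has a Coulomb field, and (b) applies.

\appendix

\section{Appendix A}

Here we construct the local solutions used in Section 2.4. Translate the
starting time to $0$. We are given a nonnegative $C^1$ function $f(0)$ with
$\nm{\nabla f(0)}_m<\infty$, and a curl-free field $e(0)$ with
$\dv e(0)=4\pi\rho(0)$. Suppose that
\[
\nm{f(0)}_m+\nm{g(0)}_*+\nm{e(0)}_{L^2}\le\Lambda .
\]
Start from $e^0=0$. Given $e^\ell$, let $f^{\ell+1}$ solve
$D_{\bar K+A+e^\ell}f^{\ell+1}=0$ with datum $f(0)$. Let $\rho^{\ell+1}$ and
$j^{\ell+1}$ be the charge and current of $\bar f-f^{\ell+1}$, and set
\[
e^{\ell+1}(t)=e(0)-4\pi\int_0^t\mathbb{P}j^{\ell+1}(s)\,ds .
\]
Both $\bar f$ and $f^{\ell+1}$ satisfy the continuity equation. Hence
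$e^{\ell+1}$ is curl-free with divergence $4\pi\rho^{\ell+1}$.

Assume that on $[0,\tau]$ we have $\nm{e^\ell}_{L^2}\le\Lambda+1$ and
$\nm{e^\ell}_\infty\le\Lambda'$, where $\tau\le1$ and
$\tau(\nm{\bar K+A}_\infty+\Lambda')\le1$. Then $J(\tau)\le1$. By (\ref{fm}),
(\ref{gstar}) and (\ref{jstar}),
\[
\nm{\rho^{\ell+1}}_\infty+\nm{j^{\ell+1}}_{L^2}\le C(\Lambda+1),
\]
where $C$ depends only on the background and $A$. If $\tau$ is small enough,
then $\nm{e^{\ell+1}}_{L^2}\le\Lambda+1$, and (\ref{einf}) gives
$\nm{e^{\ell+1}}_\infty\le C(\Lambda+1)$. We take this last quantity as
$\Lambda'$ and then choose $\tau$. The bounds hold for all $\ell$, and $\tau$
depends only on $\Lambda$, the background and $A$.

By (\ref{df}) and (\ref{log}),
\[
\nm{\nabla e^{\ell+1}(t)}_\infty\le C'+C'\int_0^t\nm{\nabla e^\ell}_\infty\,ds ,
\]
where $C'$ may also depend on $\Lambda$ and $\nm{\nabla f(0)}_m$. By
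induction, $\nm{\nabla e^\ell(t)}_\infty\le C'\exp(C't)$ on $[0,\tau]$. Then
(\ref{df}) and (\ref{hol}) bound $\nm{\nabla f^\ell}_m$ and
$\nm{\nabla e^\ell}_{C^{1/2}}$ uniformly in $\ell$. Each $e^\ell$ is
Lipschitz in time with values in $L^2$. By interpolation, $e^\ell$ and
$\nabla e^\ell$ are continuous in time in the supremum norm, so every step of
the iteration is well defined.

Finally, apply (\ref{gstar}) to $f^\ell-f^{\ell+1}$ and use (\ref{jstar}).
This gives
\[
\nm{e^{\ell+1}(t)-e^\ell(t)}_{L^2}
\le C\int_0^t\nm{e^\ell-e^{\ell-1}}_{L^2}\,ds .
\]
So $e^\ell$ converges in $C([0,\tau];L^2)$ to a limit $e$. By interpolation,
$e^\ell$ and $\nabla e^\ell$ converge uniformly. Being Lipschitz and square
integrable, $e(t)$ lies in $\mathcal{C}_0$. Let $f$ solve
$D_{\bar K+A+e}f=0$ with datum $f(0)$. By (\ref{gstar}),
$\nm{f-f^\ell}_*\to0$ uniformly on $[0,\tau]$. Hence (\ref{amp}) and
$\dv e=4\pi\rho$ hold, and $(f,e)$ is a local solution.

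\section{Appendix B}

We show that each half of (IV) can fail while the other holds. Let
$F\in C_c^1(\R^3)$ be even and nonnegative, with $n=\int F\,dv>0$, and let
$A=0$. Both examples satisfy (I)--(III), so by Theorem \ref{T1} neither has a
solution on any time interval.

First take $f_0=(1-\jb{x}^{-1})F(v)$. Then $j_0=0$ and $\rho_0=n\jb{x}^{-1}$.
The charge in the ball of radius $r$ grows like $r^2$, whereas the flux of a
field in $\mathcal{C}_0$ through the sphere of radius $r$ is $o(r^2)$. So
$\rho_0$ has no Coulomb field, and Corollary \ref{C1}(a) is false for $p=1$.

Next take $f_0=F(v-u(x))$, where $u=(u_1,0,0)$ and
\[
u_1(x)=\frac{1-\chi_2(x)}{\ln|x|}\Big(\frac{3x_1^2}{|x|^2}-1\Big).
\]
Then $\rho_0=0$ and $j_0=-nu$. Integrating by parts, we find that the first
component of $\K[\dv(\chi_Lj_0)](0)$ is
\[
n\int\frac{\chi_L(y)(1-\chi_2(y))}{|y|^3\ln|y|}
\Big(\frac{3y_1^2}{|y|^2}-1\Big)^2\,dy ,
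\]
which tends to infinity with $L$. By (\ref{ann}), $\K[\chi_L\dv j_0](0)$ is
unbounded as well. So $\dv j_0$ has no Coulomb field, although these data are
exactly neutral and converge to $F$ at infinity.

\end{document}
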